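\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks,linkcolor=blue,citecolor=violet]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{construction}[theorem]{Construction}

\newcommand{\CHaus}{\mathsf{CHaus}}
\newcommand{\Set}{\mathsf{Set}}
\newcommand{\Sh}{\mathsf{Sh}(\CHaus)}
\newcommand{\pC}{\mathsf{pC^*alg}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\ul}[1]{\underline{#1}}

\begin{document}

\title[Pairwise gluing and piecewise C*-algebras]{Rigidity of pairwise gluing and piecewise C*-algebras as sheaves}
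\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{piecewise C*-algebra, sheaf, Specker's principle, Lawvere theory, Eckmann--Hilton argument, join-semidistributive variety}
\subjclass[2020]{46L05, 18F20, 18C10, 08B05}

\begin{abstract}
Flori and Fritz embedded piecewise C*-algebras in a category of sheaves on compact Hausdorff spaces, and asked whether this embedding is an equivalence. We prove that it is. The idea is to reduce the question to the cubes $[0,1]^n$, where the ways of measuring two observables jointly carry two commuting actions of the median. This leaves room for at most one joint measurement. We obtain this from a general rigidity theorem: on the Lawvere theory of a variety, gluing from pairs forces uniqueness of joint measurements if and only if the variety is congruence join-semidistributive. We also show that three elementary kinds of cones imply all the sheaf conditions, and that the resulting category is not equivalent to the category of sheaves on any site.
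\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Piecewise C*-algebras were introduced by van den Berg and Heunen in~\cite{BH}, under the name of partial C*-algebras. They are the analytic counterpart of the partial Boolean algebras of Kochen and Specker~\cite{KS}. One remembers the normal elements of a C*-algebra, but adds and multiplies two of them only when they commute. In~\cite{FF}, Flori and Fritz proposed a description of this structure that mentions no algebraic operations. To a C*-algebra $A$ they attach the functor sending a compact Hausdorff space $X$ to the set of $*$-homomorphisms $C(X)\to A$, thought of as measurements with outcomes in $X$. This functor satisfies a family of gluing conditions, and they call \emph{sheaf} any functor from compact Hausdorff spaces to sets that satisfies them.

Flori and Fritz proved that piecewise C*-algebras form a full subcategory of the category of sheaves. It is cut out by an injectivity condition, which says that two observables have at most one joint measurement. They left open whether every sheaf satisfies this condition; see the abstract and Section~4 of~\cite{FF}. We know of no later progress on the problem. The difficulty is that uniqueness of gluings gives no direct information here. Among the sheaf conditions is a form of Specker's principle~\cite{Specker}: a family of observables with chosen \emph{pairwise} joint measurements has a unique joint measurement extending them. For a family with two members this is a tautology.

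In this paper, we solve the problem affirmatively. Every sheaf satisfies the injectivity condition (Theorem~\ref{thm:reduction}), and sheaves are equivalent to piecewise C*-algebras (Theorem~\ref{thm:main}). The idea is to apply Specker's principle to several copies of the same two observables $p$ and $q$. A matrix of joint measurements of $p$ and $q$ then glues to a single measurement. An idempotent operation can be applied to the copies of $p$ or to the copies of $q$, and these two actions commute. For observables with values in $[0,1]$ we can take the median, and two majority operations cannot commute on a set with two distinct elements. This is an argument in the tradition of Eckmann and Hilton~\cite{EH}, and of Taylor's use of idempotent identities in homotopy theory~\cite{Taylor}.

The phenomenon is not formal: it fails for polynomial or smooth maps in place of continuous ones (Example~\ref{ex:tensor}). We determine exactly when it occurs. For the Lawvere theory of a variety $\V$, Specker's principle forces uniqueness of joint measurements if and only if $\V$ is congruence join-semidistributive (Theorem~\ref{thm:rigidity}). This gives a new characterization of a class of varieties studied by Hobby and McKenzie~\cite{HM} and by Kearnes and Kiss~\cite{KK}. Their results are used for this characterization, but not for the application to C*-algebras.

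Finally, we pass from cubes to all compact Hausdorff spaces. This uses only the sheaf conditions for the point, for products and for closed subspaces, which therefore imply all the others. The reconstruction of an algebra from a sheaf satisfying the injectivity condition is due to Flori and Fritz. We give a full proof of it, since we need it under these weaker assumptions. As a consequence, we confirm their expectation that the category of sheaves does not come from a site (Corollary~\ref{cor:site}).

\subsection*{Outline of the paper}

Section~\ref{sec:prelim} recalls piecewise C*-algebras (\ref{sub:piecewise}), sheaves (\ref{sub:sheaves}) and join-semidistributive varieties (\ref{sub:sd}).

Section~\ref{sec:rigidity} proves the rigidity theorem for Lawvere theories (Theorem~\ref{thm:rigidity}).

Section~\ref{sec:reduction} reduces the injectivity condition to the cubes, and so proves it (Theorem~\ref{thm:reduction}).

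Section~\ref{sec:main} deduces the equivalence between sheaves and piecewise C*-algebras (Theorem~\ref{thm:main}).

\subsection*{Notations}

We write $\CHaus$ for the category of compact Hausdorff spaces, including the empty one. We write $1$ for the point, $I$ for $[0,1]$ and $D_r$ for the closed disc of radius $r>0$ about the origin of $\CC$. C*-algebras and their homomorphisms are unital, and the zero algebra is allowed. All functors are covariant, and $f_*$ denotes the image of a morphism $f$ under the functor at hand. The images of an element under product projections are called its \emph{marginals}. Terms of a variety are taken up to the identities of the variety.

\section{Preliminaries}\label{sec:prelim}

This section fixes the two categories that we want to compare and isolates the sheaf conditions that we will use. It also states the one result that we need from universal algebra.

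\subsection{Piecewise C*-algebras}\label{sub:piecewise}

\begin{definition}[\cite{BH}, see also~\cite{FF}]\label{def:piecewise}
Consider a set $A$ with a reflexive and symmetric relation of \emph{commeasurability}, elements $0$ and $1$, an involution, a multiplication by complex scalars, a real-valued norm function, and a sum and a product defined on commeasurable pairs. A \emph{commutative subalgebra} of $A$ is a set of pairwise commeasurable elements that these data make into a commutative C*-algebra. We call $A$ a \emph{piecewise C*-algebra} if every set $S$ of pairwise commeasurable elements is contained in a least commutative subalgebra $\gen{S}$.

A \emph{homomorphism} is a function that preserves commeasurability, the unit, the involution, scalar multiples, and sums and products of commeasurable pairs. We obtain a category $\pC$.
\end{definition}

\begin{remark}
The definition is usually worded without ``least'', although generated subalgebras and functional calculus are part of its intended use. We make the requirement explicit because it is not automatic. Indeed, two copies of $C(I)$ glued along the polynomials satisfy the weaker wording and have an ambiguous functional calculus. Our conclusions that every sheaf satisfies the injectivity condition and comes from a piecewise C*-algebra hold a fortiori under the weaker wording.
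\end{remark}

\begin{remark}\label{rem:image}
If a commutative subalgebra $B$ contains $S$, then $\gen{S}$ is the C*-subalgebra of $B$ generated by $S$, as $\gen{S}$ is complete and hence closed in $B$. A homomorphism $\alpha\colon C(X)\to A$ has pairwise commeasurable values, so it is a $*$-homomorphism into a commutative subalgebra. Thus, if $G$ generates the C*-algebra $C(X)$, the image of $\alpha$ is $\gen{\alpha(G)}$ and $\alpha$ is determined by its restriction to $G$.
\end{remark}

\subsection{Sheaves on compact Hausdorff spaces}\label{sub:sheaves}

\begin{definition}[{\cite[Section~3]{FF}}]
A \emph{cone} is a small family $\{f_i\colon X\to Y_i\}$ in $\CHaus$. Let $F\colon\CHaus\to\Set$ be a functor. A family $\beta_i\in F(Y_i)$ is \emph{compatible} if $g_*\beta_i=h_*\beta_j$ whenever $gf_i=hf_j$. We say that $F$ satisfies the \emph{sheaf condition} on the cone if every compatible family is of the form $((f_i)_*\alpha)_i$ for a unique $\alpha\in F(X)$.

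The cone is \emph{effective-monic} if every functor $\CHaus(W,-)$ satisfies the sheaf condition on it. It is \emph{directed} if there are jointly injective cones $\{g_{ij}\colon Y_i\to Z_{ij}\}_j$ such that any two of the composites $g_{ij}f_i$ and $g_{i'j'}f_{i'}$ factor through one and the same $f_k$.

A \emph{sheaf} is a functor that satisfies the sheaf condition on all directed effective-monic cones. Sheaves and natural transformations form a category $\Sh$.
\end{definition}

\begin{example}\label{ex:basic}
We call the following cones \emph{basic}. All of them are directed and effective-monic.
\begin{enumerate}[label=(\alph*)]
\item The empty cone on $1$. Its sheaf condition says that $F(1)$ is a singleton.
\item For a family $(X_s)_{s\in S}$ of nonempty spaces, write $X_T=\prod_{s\in T}X_s$, and take the projections $X_S\to X_T$ with $|T|\le 2$. This cone is directed, as witnessed by the projections $X_T\to X_s$. The pushout of $X_T$ and $X_{T'}$ under $X_S$ is $X_{T\cap T'}$. So, given (a), the sheaf condition reads as follows. Take $p_s\in F(X_s)$ for every $s$ and, for every two-element subset $\{s,t\}$, an element of $F(X_{\{s,t\}})$ with marginals $p_s$ and $p_t$. Then there is a unique element of $F(X_S)$ having all these as marginals. Representable functors satisfy this because they preserve products.
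\item A single injection $X\to Y$. This cone is directed, as witnessed by the identity of $Y$. Its sheaf condition says that
\[F(X)\longrightarrow F(Y)\rightrightarrows F(Y\sqcup_X Y)\]
is an equalizer. Representable functors satisfy this because $X$ is the equalizer of the two inclusions of $Y$.
\end{enumerate}
\end{example}

For a piecewise C*-algebra $A$, we denote by $\ul{A}$ the functor $X\mapsto\pC(C(X),A)$.

\begin{proposition}[\cite{FF}]\label{prop:issheaf}
The functor $\ul{A}$ is a sheaf.
\end{proposition}

\begin{proof}
Consider a directed effective-monic cone $\{f_i\colon X\to Y_i\}$ and a compatible family $\beta_i\colon C(Y_i)\to A$. If $g_{ij}f_i=hf_k$, then $\beta_i(ug_{ij})=\beta_k(uh)$ for all $u\in C(Z_{ij})$. So any two of the elements $\beta_i(ug_{ij})$ lie in the image of a single $\beta_k$, and are commeasurable. Let $B\cong C(W)$ be the commutative subalgebra generated by all these elements. By the Stone--Weierstrass theorem, the functions $ug_{ij}$ generate $C(Y_i)$. By Remark~\ref{rem:image}, every $\beta_i$ then takes values in $B$.

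The $f_i$ are jointly injective, so the same argument shows that any gluing $C(X)\to A$ of the $\beta_i$ takes values in $B$. By Gelfand duality, existence and uniqueness of a gluing now follow from the sheaf condition for $\CHaus(W,-)$.
\end{proof}

\subsection{Join-semidistributive varieties}\label{sub:sd}

A variety of finitary algebras is \emph{congruence join-semidistributive} if the congruences of each of its members satisfy the implication
\[\alpha\vee\beta=\alpha\vee\gamma\quad\Longrightarrow\quad\alpha\vee\beta=\alpha\vee(\beta\wedge\gamma).\]
A term $t$ of positive arity is \emph{idempotent} if $t(x,\dots,x)=x$. The next result extends to all varieties a theorem of Hobby and McKenzie~\cite[Chapter~9]{HM} on locally finite ones.

\begin{theorem}[Kearnes and Kiss {\cite[Chapter~8, especially Theorem~8.14]{KK}}]\label{thm:KK}
For a variety $\V$, the following are equivalent:
\begin{enumerate}[label=\textup{(\roman*)}]
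\item $\V$ is congruence join-semidistributive;
\item $\V$ has ternary terms $d_0,\dots,d_n$ with $d_0(x,y,z)=x$ and $d_n(x,y,z)=z$ such that, for every $i<n$, at least one of the following holds:
\begin{gather}
d_i(x,y,x)=d_{i+1}(x,y,x)\quad\text{and}\quad d_i(x,y,y)=d_{i+1}(x,y,y),\label{eq:A}\\
d_i(x,x,y)=d_{i+1}(x,x,y);\label{eq:B}
\end{gather}
\item some idempotent terms of $\V$ satisfy a finite system of identities that cannot be satisfied by idempotent terms of semilattices, nor by those of modules over any nonzero ring.
\end{enumerate}
\end{theorem}

We call a sequence as in (ii) a \emph{chain}. Its terms are idempotent, by induction on $i$.

\begin{example}\label{ex:majority}
A \emph{majority term} is a term $m$ with $m(x,x,y)=m(x,y,x)=m(y,x,x)=x$. It gives the chain $x,\ m,\ z$, whose first step satisfies~\eqref{eq:B} and whose second step satisfies~\eqref{eq:A}.
\end{example}

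\section{Rigidity of pairwise gluing}\label{sec:rigidity}

In this section, we study Specker's principle for an arbitrary variety $\V$. We first show that joint measurements carry two commuting algebraic structures (Proposition~\ref{prop:edges}), and then that a chain makes these collapse (Proposition~\ref{prop:collapse}). Construction~\ref{cons:tensor} provides the converse.

Let $\T$ be the Lawvere theory of $\V$. Its objects are the finite powers of an object $X$, and its morphisms $X^n\to X$ are the $n$-ary terms. We write $\pi_i\colon X^n\to X$ for the projections and $\delta_n\colon X\to X^n$ for the diagonal.

\begin{definition}
Let $F\colon\T\to\Set$ be a functor. For $p,q\in F(X)$, let $E(p,q)$ be the set of elements of $F(X^2)$ with marginals $p$ and $q$.

We call $F$ a \emph{Specker functor} if, for all $n\ge0$, all $p_1,\dots,p_n\in F(X)$ and all choices of $\alpha_{ij}\in E(p_i,p_j)$ for $i<j$, there is a unique $\gamma\in F(X^n)$ such that $(\pi_i)_*\gamma=p_i$ and $(\pi_i,\pi_j)_*\gamma=\alpha_{ij}$. We call $F$ \emph{separated} if every $E(p,q)$ has at most one element.
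\end{definition}

\begin{remark}
For a separated Specker functor, $F(X^n)$ is the set of $n$-tuples in $F(X)$ that are pairwise related by the reflexive and symmetric relation $E(p,q)\ne\emptyset$. The terms of $\V$ then act on such tuples. When $\V$ is the variety of Boolean algebras, this is the structure of a partial Boolean algebra.
\end{remark}

\begin{definition}
A \emph{double algebra} for $\V$ is a set $E$ with two interpretations $t\mapsto t^L$ and $t\mapsto t^R$ of the idempotent terms as operations on $E$. Both must preserve projections and composition. Moreover they must commute: every $t^R\colon E^n\to E$ is a homomorphism for all the operations $s^L$.
\end{definition}

\begin{proposition}\label{prop:edges}
If $F$ is a Specker functor and $p,q\in F(X)$, then $E=E(p,q)$ is a double algebra.
\end{proposition}

\begin{proof}
For $m,n\ge1$, let $E_{m,n}\subseteq F(X^m\times X^n)$ be the set of elements whose marginals on $X^m$ and on $X^n$ are $(\delta_m)_*p$ and $(\delta_n)_*q$. We claim that
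\begin{equation}\label{eq:matrix}
E_{m,n}\longrightarrow E^{m\times n},\qquad\gamma\longmapsto\big((\pi_i\times\pi_j)_*\gamma\big)_{i,j}
\end{equation}
is a bijection. An element of $E_{m,n}$ has marginal $(\delta_2)_*p$ on any two of the first $m$ coordinates, and marginal $(\delta_2)_*q$ on any two of the last $n$. Its remaining marginals on pairs are the entries of its matrix. So~\eqref{eq:matrix} is injective. Conversely, any matrix together with these diagonal elements glues to some $\gamma\in F(X^m\times X^n)$. The marginal of $\gamma$ on $X^m$ agrees with $(\delta_m)_*p$ on all coordinates and pairs of coordinates, and hence equals it. The same holds on $X^n$. So $\gamma\in E_{m,n}$, which proves the claim.

Let $s\colon X^m\to X^{m'}$ and $t\colon X^n\to X^{n'}$ be tuples of idempotent terms. Then $s\delta_m=\delta_{m'}$ and $t\delta_n=\delta_{n'}$, so $(s\times t)_*$ maps $E_{m,n}$ into $E_{m',n'}$. For single terms $s$ and $t$, we define
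\[s^L=(s\times 1)_*\colon E^m\cong E_{m,1}\to E,\qquad t^R=(1\times t)_*\colon E^n\cong E_{1,n}\to E.\]
Both assignments preserve projections by~\eqref{eq:matrix}, and composition by functoriality of $F$.

The morphism $s\times1$ commutes with each $1\times\pi_j$. Hence $(s\times1)_*\colon E_{m,n}\to E_{1,n}$ applies $s^L$ to every column of a matrix. Likewise, $(1\times t)_*\colon E_{m,n}\to E_{m,1}$ applies $t^R$ to every row. The equality $(1\times t)(s\times1)=(s\times1)(1\times t)$ now says that $s^L$ and $t^R$ commute.
\end{proof}

The first step of the next proof establishes a form of the rectangularity condition studied in~\cite{KK}.

\begin{proposition}\label{prop:collapse}
If $\V$ has a chain, then every double algebra has at most one element.
\end{proposition}

\begin{proof}
Let $E$ be a double algebra, and let $h\colon E\times E^2\to E$ be a homomorphism for the operations $s^L$. We first prove that
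\begin{equation}\label{eq:box}
h(u,v)=h(u',v')=c\quad\Longrightarrow\quad h(u,v')=c.
\end{equation}
Applying operations coordinatewise, put
\[w_i=d_i^L\big((u,v),(u',v'),(u,v')\big)=\big(d_i^L(u,u',u),\,d_i^L(v,v',v')\big).\]
If step $i$ satisfies~\eqref{eq:A}, then $w_i=w_{i+1}$. If it satisfies~\eqref{eq:B}, then
\[h(w_i)=d_i^L\big(c,c,h(u,v')\big)=d_{i+1}^L\big(c,c,h(u,v')\big)=h(w_{i+1}).\]
As $w_0=(u,v)$ and $w_n=(u,v')$, this proves~\eqref{eq:box}.

We now show, by descending induction on $i$, that $d_i^R$ is the third projection. This holds for $i=n$. Assume it for $i+1$, and put $h=d_i^R$. For $x,y,z\in E$, condition~\eqref{eq:A} gives $h(x,z,z)=h(z,y,z)=z$, while condition~\eqref{eq:B} gives $h(x,x,z)=h(y,y,z)=z$. In either case~\eqref{eq:box} yields $h(x,y,z)=z$.

So $d_0^R$ is both the first and the third projection, and any two elements of $E$ are equal.
\end{proof}

\begin{remark}
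For a majority term $m$, the collapse can be read off a single matrix, of the kind known in voting theory from Ostrogorski's paradox. Given $a,b\in E$, consider
\[\begin{pmatrix}b&a&a\\ a&b&a\\ b&b&b\end{pmatrix}.\]
Taking majorities along the rows first gives $m^L(a,a,b)=a$. Taking them along the columns first gives $m^R(b,b,a)=b$. Hence $a=b$.
\end{remark}

The following example is the model for the converse.

\begin{example}\label{ex:tensor}
Take the theory of polynomial maps, or that of smooth maps, between the spaces $\mathbb{R}^n$. Let $F(\mathbb{R}^n)$ be the set of pairs formed by a point and a tensor $(\omega_{ij})\in\mathbb{R}^n\otimes\mathbb{R}^n$. Maps act on the tensor through their derivative at the point. Every entry $\omega_{ij}$ involves at most two coordinates, so $F$ is a Specker functor. It is not separated, as the marginals in $F(\mathbb{R})$ do not see $\omega_{12}$.
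\end{example}

To imitate this in any variety, we need a derivative. We use a version of Beck modules with commutative monoids in place of abelian groups. A related linearization of terms appears in Kearnes and Szendrei's~\cite{KSz}.

\begin{construction}\label{cons:tensor}
For a unary term $b$, let $M(b)$ be the commutative monoid generated by symbols $[t]$, one for each binary term $t(x,y)$ with $t(x,x)=b(x)$, subject to
\begin{equation}\label{eq:relations}
[b(x)]=0,\qquad [g(x,y,y)]=[g(x,y,x)]+[g(x,x,y)].
\end{equation}
Here $g$ ranges over the ternary terms with $g(x,x,x)=b(x)$. By induction on $k$, every term $g(x,y_1,\dots,y_k)$ with diagonal $b$ satisfies
\begin{equation}\label{eq:additive}
[g(x,y,\dots,y)]=\sum_{l=1}^k\,[g(x,x,\dots,y,\dots,x)],
\end{equation}
where the $l$-th summand has $y$ in place of $y_l$ and $x$ in all other places.

Let $u$ be an $n$-ary term and $\mathbf b=(b_1,\dots,b_n)$ a tuple of unary terms. Define
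\[\partial_iu(\mathbf b)\colon M(b_i)\to M(u\mathbf b),\qquad[t]\mapsto\big[u\big(b_1(x),\dots,t(x,y),\dots,b_n(x)\big)\big],\]
with $t$ in the $i$-th place. This sends relations~\eqref{eq:relations} to relations, so it is a homomorphism. The map $\partial_i\pi_j(\mathbf b)$ is the identity if $i=j$ and zero otherwise. For $u=v(w_1,\dots,w_k)$ we have the chain rule
\[\partial_iu(\mathbf b)=\sum_{l=1}^k\partial_lv(w_1\mathbf b,\dots,w_k\mathbf b)\circ\partial_iw_l(\mathbf b).\]
To check it on $[t]$, write $\mathbf c(x,y)=(b_1(x),\dots,t(x,y),\dots,b_n(x))$ and apply~\eqref{eq:additive} to the term $v\big(w_1\mathbf c(x,y_1),\dots,w_k\mathbf c(x,y_k)\big)$.

Put $M(\mathbf b)=\bigoplus_iM(b_i)$. For $f\colon X^n\to X^m$, the maps $\partial_if_l(\mathbf b)$ form a matrix $Df\colon M(\mathbf b)\to M(f\mathbf b)$. By the above, we obtain a functor $Q\colon\T\to\Set$ by setting
\[Q(X^n)=\coprod_{\mathbf b\colon X\to X^n}M(\mathbf b)\otimes M(\mathbf b),\qquad f_*(\mathbf b,\omega)=\big(f\mathbf b,(Df\otimes Df)\omega\big).\]
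The tensor product is that of commutative monoids. An element of $Q(X^n)$ is thus a tuple $\mathbf b$ with a matrix of elements $\omega_{ij}\in M(b_i)\otimes M(b_j)$, and its marginals are the principal submatrices. Therefore $Q$ is a Specker functor.
\end{construction}

\begin{theorem}\label{thm:rigidity}
For a variety $\V$ with Lawvere theory $\T$, the following are equivalent:
\begin{enumerate}[label=\textup{(\roman*)}]
\item $\V$ is congruence join-semidistributive;
\item every double algebra for $\V$ has at most one element;
\item every Specker functor $\T\to\Set$ is separated.
\end{enumerate}
\end{theorem}

\begin{proof}
Theorem~\ref{thm:KK} and Proposition~\ref{prop:collapse} show that (i) implies (ii). Proposition~\ref{prop:edges} shows that (ii) implies (iii).

Assume (iii), and let $M=M(x)$ be the monoid attached to the identity term. Its generators are the idempotent binary terms. For $p=(x,0)\in Q(X)$, the set $E(p,p)$ is $(M\otimes M)^2$. Since $Q$ is separated, $M\otimes M=0$.

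The rule $([s],[t])\mapsto[s(x,t(x,y))]$ defines a biadditive map $M\times M\to M$. Indeed, for fixed $s$ it is $\partial_2s(x,x)$. For fixed $t$, it respects the first relation in~\eqref{eq:relations} trivially. It respects the relation attached to $g$ because of the relation attached to $g(x,t(x,y),t(x,z))$. This map sends $([y],[y])$ to $[y]$. Hence $[y]=0$ in $M$.

The equality $[y]=0$ follows from finitely many of the relations~\eqref{eq:relations}. Introduce an operation symbol for each binary and ternary term occurring in them, including the binary projections $x$ and $y$. Let $\Sigma$ be the finite system of identities stating that these operations are idempotent, that the two projections are projections, and which binary operations are equal to $g(x,y,y)$, $g(x,y,x)$ and $g(x,x,y)$ for each ternary $g$. By construction, $\V$ satisfies $\Sigma$.

Suppose that $\Sigma$ could be satisfied in modules over a nonzero ring. Assign to each binary symbol the coefficient of $y$ in its interpretation. This assignment respects our finitely many relations and sends $[y]$ to $1\ne0$, a contradiction. The same argument works for semilattices. There the coefficient is $1$ or $0$ according to whether $y$ occurs, and is taken in the monoid $\{0,1\}$ with $1+1=1$. So (i) holds by Theorem~\ref{thm:KK}.
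\end{proof}

\section{Reduction of the injectivity condition to the cubes}\label{sec:reduction}

In this section, we return to compact Hausdorff spaces. Every such space embeds in a power of $I$, and the basic cones let us recover a functor on these powers from its values on $I$ and $I^2$. On the finite powers we can apply Section~\ref{sec:rigidity}. We only need Propositions~\ref{prop:edges} and~\ref{prop:collapse}, whose proofs do not use Theorem~\ref{thm:KK}.

\begin{theorem}\label{thm:reduction}
Let $F\colon\CHaus\to\Set$ satisfy the sheaf condition on the basic cones. If $\{f_i\colon X\to Y_i\}$ is jointly injective, then $F(X)\to\prod_iF(Y_i)$ is injective.

In particular, for every sheaf $F$ and all spaces $X$ and $Y$, the canonical map
\[F(X\times Y)\longrightarrow F(X)\times F(Y)\]
is injective.
\end{theorem}

\begin{proof}
The finite powers of $I$ and the continuous maps between them form a Lawvere theory. By (a) and (b) of Example~\ref{ex:basic}, the restriction of $F$ to it is a Specker functor. The median
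\[m(x,y,z)=\max\big(\min(x,y),\min(y,z),\min(x,z)\big)\]
is a continuous majority operation on $I$, so this theory has a chain by Example~\ref{ex:majority}. Propositions~\ref{prop:edges} and~\ref{prop:collapse} show that $F(I^2)\to F(I)^2$ is injective.

Now let $S$ be any set. Two elements of $F(I^S)$ with the same marginals on all coordinates have the same marginals on all pairs of coordinates. By (a) and (b) they are equal. So $F(I^S)\to F(I)^S$ is injective.

Finally, let $x,x'\in F(X)$ have the same image in every $F(Y_i)$. Let $S$ be the set of composites $uf_i$ with $u\colon Y_i\to I$ continuous. By Urysohn's lemma, these composites define an injection $e\colon X\to I^S$. The elements $e_*x$ and $e_*x'$ have the same marginals on all coordinates, so they are equal. Since $e_*$ is injective by (c), we conclude that $x=x'$.
\end{proof}

\section{Sheaves are piecewise C*-algebras}\label{sec:main}

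In this section, we recover a piecewise C*-algebra from a functor, following the plan of~\cite[Section~4]{FF}. Theorem~\ref{thm:reduction} supplies the uniqueness that makes the operations well defined. Until Theorem~\ref{thm:main}, we fix a functor $F\colon\CHaus\to\Set$ satisfying the sheaf condition on the basic cones.

\begin{construction}
For $r\le r'$, the map $F(D_r)\to F(D_{r'})$ is injective. Let $A_F$ be the resulting directed union of the sets $F(D_r)$. Given $x\in F(X)$ and $f\in C(X)$, we view $f$ as a map into some $D_r$ and put
\[x(f)=f_*x\in A_F.\]
This does not depend on $r$, and $(h_*x)(g)=x(gh)$ for all $h\colon X\to Y$ and $g\in C(Y)$. We write $\widehat{x}\colon C(X)\to A_F$ for the map $f\mapsto x(f)$, and $B_x$ for its image. Every $a\in F(D_r)$ equals $a(\iota)$, where $\iota\colon D_r\to\CC$ is the inclusion.
\end{construction}

\begin{proposition}\label{prop:calculus}
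Let $x\in F(X)$ and $y\in F(Y)$. Let $f=(f_s)$ and $g=(g_s)$ be continuous maps from $X$ and from $Y$ to a product of discs $P=\prod_{s\in S}D_{r_s}$. If $x(f_s)=y(g_s)$ for all $s$, then $x(\varphi f)=y(\varphi g)$ for every $\varphi\in C(P)$.
\end{proposition}

\begin{proof}
The elements $f_*x$ and $g_*y$ of $F(P)$ have the same marginal in every $F(D_{r_s})$. They are equal by Theorem~\ref{thm:reduction}. Now evaluate at $\varphi$.
\end{proof}

\begin{construction}\label{cons:operations}
Declare $a,b\in A_F$ commeasurable if $a=x(f)$ and $b=x(g)$ for some $x$, $f$ and $g$. In that case put
\[a+b=x(f+g),\qquad ab=x(fg),\qquad a^*=x(\overline f),\qquad\lambda a=x(\lambda f).\]
These are well defined by Proposition~\ref{prop:calculus}. Put also $0=x(0)$ and $1=x(1)$. These do not depend on $x$, since constant functions factor through the point and $F(1)$ is a singleton.

To define the norm, fix $x\in F(X)$ and let $K=\{f\in C(X)\mid x(f)=0\}$. By Proposition~\ref{prop:calculus}, $K$ is an ideal, and $x(f)=x(g)$ if and only if $f-g\in K$.

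We claim that $K$ is closed. An element of its closure can be written as $\sum_nh_n$ with $h_n\in K$ and $\|h_n\|\le r_n$, where $(r_n)$ is a summable sequence of positive numbers. Summation is a continuous function on $\prod_nD_{r_n}$. Applying Proposition~\ref{prop:calculus} to the family $(h_n)$ and the zero family, we obtain $x(\sum_nh_n)=0$, as claimed.

So $K$ consists of the functions vanishing on a closed subset $X_0\subseteq X$, which we call the \emph{support} of $x$. The map $\widehat x$ induces a bijection $C(X_0)\to B_x$ that preserves all the operations. We define $\|x(f)\|$ to be the norm of $f|_{X_0}$. This is the least $r\ge0$ for which $x(\max(|f|-r,0))=0$. Hence it depends only on the element $x(f)$, again by Proposition~\ref{prop:calculus}.

In this way every $B_x$ becomes a commutative subalgebra of $A_F$, and $\widehat x\colon C(X)\to B_x$ a surjective $*$-homomorphism.
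\end{construction}

\begin{proposition}\label{prop:reconstruction}
$A_F$ is a piecewise C*-algebra, and $x\mapsto\widehat x$ is a natural isomorphism $F\cong\ul{A_F}$.
\end{proposition}

\begin{proof}
Let $S\subseteq A_F$ be a set of pairwise commeasurable elements. For each $a\in S$, choose $r_a$ with $a\in F(D_{r_a})$ and a continuous retraction $\rho_a\colon\CC\to D_{r_a}$. If $a=x(f)$, then Proposition~\ref{prop:calculus} gives
\[x(\rho_af)=a(\rho_a\iota)=a(\iota)=a.\]
So in any expression $a=x(f)$ we may assume that $f$ takes values in $D_{r_a}$.

For distinct $a,b\in S$, write $a=x(f)$ and $b=x(g)$ in this way. Then $(f,g)_*x\in F(D_{r_a}\times D_{r_b})$ has marginals $a$ and $b$. By Example~\ref{ex:basic}(b), there is $z\in F(P)$, where $P=\prod_{a\in S}D_{r_a}$, such that $z(\pi_a)=a$ for all $a\in S$. Thus $S$ is contained in the commutative subalgebra $B_z$.

We show that $B_z$ is the least such subalgebra. Let $B$ be a commutative subalgebra containing $S$. By what we have just proved, $B\subseteq B_w$ for some $w\in F(W)$. Being complete, $B$ is closed in $B_w$. Write each $a\in S$ as $w(f_a)$ with $f_a\colon W\to D_{r_a}$, and let $f=(f_a)\colon W\to P$. For $\varphi\in C(P)$, Proposition~\ref{prop:calculus} gives $z(\varphi)=w(\varphi f)$. By the Stone--Weierstrass theorem, $\varphi f$ belongs to the C*-subalgebra of $C(W)$ generated by the $f_a$. Hence $z(\varphi)\in B$. So $A_F$ is a piecewise C*-algebra.

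The map $x\mapsto\widehat x$ is natural by construction. It is injective by Theorem~\ref{thm:reduction}, applied to the cone of all maps $X\to D_1$.

For surjectivity, let $\alpha\colon C(X)\to A_F$ be a homomorphism. Its image lies in $B_w$ for some $w\in F(W)$. Let $W_0$ be the support of $w$, and let $i_1,i_2\colon W\to W\sqcup_{W_0}W$ be the two inclusions. For any continuous function $g$ on the pushout, $gi_1-gi_2$ vanishes on $W_0$, so $w(gi_1)=w(gi_2)$. By the injectivity just proved, $(i_1)_*w=(i_2)_*w$. By Example~\ref{ex:basic}(c), $w$ is the image of some $w_0\in F(W_0)$. Then $\widehat{w_0}$ is the isomorphism $C(W_0)\to B_w$ of Construction~\ref{cons:operations}. Gelfand duality gives $h\colon W_0\to X$ such that $\alpha(f)=w_0(fh)$ for all $f\in C(X)$. That is, $\alpha=\widehat{h_*w_0}$.
\end{proof}

We can now answer the question of Flori and Fritz.

\begin{theorem}\label{thm:main}
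For a functor $F\colon\CHaus\to\Set$, the following are equivalent:
\begin{enumerate}[label=\textup{(\roman*)}]
\item $F$ is a sheaf;
\item $F$ satisfies the sheaf condition on the basic cones;
\item $F\cong\ul{A}$ for a piecewise C*-algebra $A$.
\end{enumerate}
Moreover, $A\mapsto\ul A$ is an equivalence of categories $\pC\simeq\Sh$.
\end{theorem}

\begin{proof}
Example~\ref{ex:basic} shows that (i) implies (ii). Proposition~\ref{prop:reconstruction} shows that (ii) implies (iii), and Proposition~\ref{prop:issheaf} shows that (iii) implies (i).

A natural transformation $\theta\colon F\to G$ between sheaves induces a map $A_F\to A_G$ that sends $x(f)$ to $(\theta x)(f)$. This map is a homomorphism by the definition of the operations. So $F\mapsto A_F$ is a functor, and the isomorphism of Proposition~\ref{prop:reconstruction} is natural in $F$.

It remains to compare $A_{\ul A}$ with a given piecewise C*-algebra $A$. Evaluation at $\iota$ maps $\ul A(D_r)$ injectively to $A$, by Remark~\ref{rem:image}. Its image contains every element $a$ of norm at most $r$, by functional calculus in $\gen{a}$. We obtain a bijection $A_{\ul A}\to A$, natural in $A$, which sends $x(f)$ to the value of the homomorphism $x$ at $f$. It therefore preserves commeasurability and the operations. It also reflects commeasurability, since commeasurable $a,b\in A$ lie in the image of an isomorphism $C(W)\cong\gen{a,b}$. So it is an isomorphism of piecewise C*-algebras.
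\end{proof}

Flori and Fritz showed that directed cones do not form a coverage, and remarked that $\Sh$ does not seem to be the category of sheaves on a large site. This holds even up to equivalence.

\begin{corollary}\label{cor:site}
$\Sh$ is not equivalent to the category of sheaves of sets on any site, small or large.
\end{corollary}

\begin{proof}
On any site, consider the presheaf that is a singleton on the objects covered by the empty sieve and empty on all the others. It is a sheaf, by transitivity of coverings. It is the initial sheaf, and every morphism from a sheaf into it is invertible. On the other hand, $\CC$ is initial in $\pC$, and a projection $\CC^2\to\CC$ is not invertible. The result follows from Theorem~\ref{thm:main}.
\end{proof}

\end{document}
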